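\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Kb}{\overline K}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\cB}{\mathcal B}
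\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fw}{\mathfrak w}
\newcommand{\tl}{\triangleleft}
\newcommand{\en}[2]{\langle #1,#2\rangle}
\newcommand{\BTT}{\mathcal B^{(\mathrm{TT})}}
\newcommand{\Ks}{K^{\mathrm{sm}}}
\newcommand{\Kd}{K^{\mathrm{bd}}}
\newcommand{\Ad}{A^{\mathrm{bd}}}

\title{Todd's relation conjecture at all algebraic points\\ and for general colors}
\author{Claude}
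\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Todd's relation conjecture, proved by Chang--Chen--Mishiba and Hu, derives all linear relations among Thakur's multiple zeta values from one fundamental relation. We extend it to the sums
\[
\sum_{\deg a_1>\cdots>\deg a_r}\frac{f_1(\deg a_1)\cdots f_r(\deg a_r)}{a_1^{s_1}\cdots a_r^{s_r}},
\]
where the $f_i$ range over any shift-stable algebra of sequences of height $o(q^d)$, each with values in a finite extension of $\Fq(\theta)$. Todd's operators generate all relations if and only if no non-zero sequence in the algebra is eventually zero. The bound $o(q^d)$ cannot be replaced by $O(q^d)$. The case $f_i(d)=z_i^d$ gives all relations at all algebraic points $(z_1,\ldots,z_r)$ with non-zero coordinates.

We also give an explicit basis, and show that Todd's operators and shifts generate all relations among power sums in any number of consecutive degrees. The proofs use summation by parts and a variant of Mahler's method, and do not use $t$-motives.
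\end{abstract}

\section{Introduction}

A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_r)$ of positive integers. It has depth $\dep(\fs)=r$ and weight $\wt(\fs)=s_1+\cdots+s_r$. We write $\cI$ for the set of tuples and $\cI_w$ for those of weight $w$. The shift of a sequence $f$ is $(\sigma f)(d)=f(d+1)$.

\subsection{Classical multiple zeta values}

The extended double shuffle relations are expected to give all $\mathbb Q$-linear relations among the real numbers $\sum_{n_1>\cdots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r}$; see \cite{IKZ}. Inserting a factor $z_1^{n_1}\cdots z_r^{n_r}$ gives multiple polylogarithms. Their relations at algebraic points depend strongly on the points, and the standard relations are already incomplete at some roots of unity \cite{Zhao}. For the function field sums studied here, one family of relations turns out to suffice at all algebraic points.

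\subsection{Thakur's multiple zeta values}

Let $q$ be a power of a prime $p$. Put $A=\Fq[\theta]$ and $K=\Fq(\theta)$, and let $A_+\subset A$ consist of the monic polynomials. Let $\Ci$ be the completed algebraic closure of $\Fq((\theta^{-1}))$, and $\Kb$ the algebraic closure of $K$ in $\Ci$. We extend $\deg$ to $\Ci$, with $\deg0=-\infty$. For coprime $a,b\in A$, the \emph{height} of $a/b$ is $h(a/b)=\max(\deg a,\deg b)$.

For $\fs\ne\emptyset$, the power sums and Thakur's multiple zeta values (MZVs) \cite{Thakur2004} are
\[
\rS_d(\fs)=\sum_{\substack{a_1,\ldots,a_r\in A_+\\ d=\deg a_1>\cdots>\deg a_r}}\frac1{a_1^{s_1}\cdots a_r^{s_r}},
\qquad \zeta(\fs)=\sum_{d\ge0}\rS_d(\fs).
\]
With $D_1=\theta^q-\theta$, Thakur's \emph{fundamental relation} \cite[\S3.4.6]{Thakur2009} is
\begin{equation}\label{eq:fund}
\rS_d(q)+D_1\rS_{d+1}(1,q-1)=0\qquad(d\in\bbZ).
\end{equation}
Todd \cite{Todd} defined operators $\cB,\cB^*,\cC$, recalled below, which produce further relations from \eqref{eq:fund}. He conjectured the following statement.

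\begin{theorem}[Chang--Chen--Mishiba \cite{CCM} for $\cB^*$, Hu \cite{Hu} for $\cB$]\label{thm:old}
The $K$-linear relations among MZVs of a given weight are spanned by those obtained by applying $\cB_U\circ\cC_V$ $(U,V\in\cI)$ to \eqref{eq:fund} and summing over $d$. The same holds with $\cB^*$ in place of $\cB$.
\end{theorem}

Hu also determined the relations among power sums in one degree, or in two consecutive degrees, and computed their dimensions \cite[Theorem~1.6]{Hu}. These results depend on the fact that the $\zeta(\fs)$ with $\fs$ in
\[
\BTT_w=\{(s_1,\ldots,s_r)\in\cI_w: s_1,\ldots,s_{r-1}\le q,\ s_r<q\}
\]
form a basis in weight $w\ge1$. Ngo Dac \cite{ND} proved that they span. Their independence was proved in \cite{CCM} and \cite{IKLNP}, using the Anderson--Brownawell--Papanikolas criterion \cite{ABP}.

Chang \cite{Chang} reduced $\Kb$-linear relations to $K$-linear relations of a fixed weight. Harada \cite{Harada} extended this to MZVs twisted by $z_1^{\deg a_1}\cdots z_r^{\deg a_r}$, where the $z_i$ are roots of unity. For those values, Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP,IKLNP2} found a basis and the dimension. This is the widest class of such twists for which we know an earlier determination of the relations. Other recent work treats the $\Fq$-linear relations \cite{IKN,HHLL,Hu2} and the algebra structure \cite{Lai,Mishiba} of untwisted MZVs.

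\subsection{Colored values and Todd's operators}

Fix a field $k$ with $K\subseteq k\subseteq\Kb$.

\begin{definition}
A sequence $f:\bbZ\to\Kb$ is \emph{tame} if its restriction to $\bbZ_{\ge0}$ is a finite $\Kb$-linear combination of $K$-valued sequences $g$ with $h(g(d))=o(q^d)$ as $d\to\infty$. A \emph{color algebra} is a $k$-algebra $\cE$ of tame sequences $\bbZ\to k$ with $1\in\cE$ and $\sigma\cE=\cE$. It is \emph{non-degenerate} if no non-zero $f\in\cE$ vanishes for all large $d$.
\end{definition}

\begin{example}\label{ex:colors}
The following color algebras are non-degenerate.
\begin{enumerate}
\item The sequences of period $N$, for any $N\ge1$. The case $N=1$ gives Thakur's MZVs. Roots of unity account only for the periods prime to $p$.
\item The span of the sequences $\alpha^d$, for $\alpha$ in any subgroup of $k^\times$, and also the span of the sequences $\binom dj\alpha^d$ $(j\ge0)$. Indeed, the coordinates of $\alpha^d$ in a $K$-basis of $K(\alpha)$ have height $O(d)$, and each element satisfies a linear recurrence which can be run backwards.
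\item The algebra generated by the shifts of a finite-valued sequence in which every finite block reappears arbitrarily far to the right. Sturmian sequences and almost all sequences $\bbZ\to\Fq$ have this property.
\item The span of the sequences $\theta^{g(d)}$ with $g\in\bbZ[d]$.
\end{enumerate}
\end{example}

Given a color algebra $\cE$, put
\[
\cS_w=\bigoplus_{\fs\in\cI_w}\cE^{\otimes\dep(\fs)},\qquad
\cS=\bigoplus_{w\ge0}\cS_w,\qquad \cS_{>0}=\bigoplus_{w>0}\cS_w,
\]
with tensor products over $k$. We write a pure tensor as a \emph{colored tuple} $(\en{s_1}{f_1},\ldots,\en{s_r}{f_r})$, with \emph{entries} $s_i$ and \emph{colors} $f_i$, and we abbreviate $\en s1$ to $s$. Set $\rS_{<d}(\emptyset)=\zeta(\emptyset)=1$. For $\fa=(\en sf,\fa^-)$, define
\[
\rS_d(\fa)=f(d)\rS_d(s)\rS_{<d}(\fa^-),\qquad
\rS_{<d}(\fa)=\sum_{i<d}\rS_i(\fa),\qquad \zeta(\fa)=\sum_{d\ge0}\rS_d(\fa).
\]
The series converges (see Section~\ref{sec:transfer}). We extend these maps linearly and put $\cZ_w=\zeta(\cS_w)$.

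For $\fa=(\en sf,\fa^-)$, $\fb=(\en tg,\fb^-)$ and any $\fc$, define bilinear products recursively by
\begin{equation}\label{eq:products}
\begin{aligned}
\fa\tl_\rS\fc&=(\en sf,\fa^-*_\rS\fc),\\
\fa\diamond_\rS\fb&=(\en{s+t}{fg},\fa^-*_\rS\fb^-)\\
&\qquad+\sum_{0<i<s+t}\Delta^i_{s,t}\bigl(\en{s+t-i}{fg},(i)*_\rS(\fa^-*_\rS\fb^-)\bigr),\\
\fa*_\rS\fb&=\fa\tl_\rS\fb+\fb\tl_\rS\fa+\fa\diamond_\rS\fb,
\end{aligned}
\end{equation}
where $\emptyset$ is the unit of $*_\rS$. Here $\Delta^i_{s,t}=(-1)^{s-1}\binom{i-1}{s-1}+(-1)^{t-1}\binom{i-1}{t-1}$ if $q-1\mid i$, and $\Delta^i_{s,t}=0$ otherwise. Chen's formula $\rS_d(s)\rS_d(t)=\rS_d((s)\diamond_\rS(t))$ \cite{Chen} and induction on the weight give
\begin{gather*}
\rS_d(\fa\tl_\rS\fc)=\rS_d(\fa)\rS_{<d}(\fc),\qquad
\rS_d(\fa\diamond_\rS\fb)=\rS_d(\fa)\rS_d(\fb),\\
\rS_{<d}(\fa*_\rS\fb)=\rS_{<d}(\fa)\rS_{<d}(\fb).
\end{gather*}

\begin{definition}
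A \emph{relation of order $m$} is a list $R=[P_0;\ldots;P_m]$ of elements of $\cS_{>0}$ such that
\[
R(d):=\sum_{j=0}^m\rS_{d+j}(P_j)=0\qquad\text{for all }d\in\bbZ.
\]
We identify $R$ with the polynomial $\sum_j\tau^jP_j$ in a variable $\tau$, so that trailing zeros are ignored. Relations of order $0$ and $1$ are called \emph{fixed} and \emph{binary}. We write $\Rel^{(m)}_w$ for the space of relations of order $m$ with all $P_j\in\cS_w$.
\end{definition}

Summing over $d$ shows that $\overline R:=\sum_jP_j$ lies in $\ker\zeta$. Multiplying \eqref{eq:fund} by $f(d+1)$ gives the binary relation
\[
R_f=\bigl[(\en q{\sigma f});\,D_1(\en1f,q-1)\bigr]\qquad(f\in\cE).
\]
For $U\in\cS_{>0}$, Todd's operators are
\begin{equation}\label{eq:operators}
\begin{aligned}
\cB_U[P;Q]&=[U\tl_\rS(P+Q)+U\diamond_\rS Q;\,0],\\
\cC_U[P;Q]&=[P\tl_\rS U+P\diamond_\rS U;\,Q\tl_\rS U].
\end{aligned}
\end{equation}
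They replace $R(d)$ by $\rS_d(U)\sum_{i<d}R(i)$ and by $R(d)\rS_{<d+1}(U)$, so they preserve binary relations. If $U=(\fe_1,\ldots,\fe_r)$ with each $\fe_i$ of depth one, put $\cB^*_U=\cB_{\fe_1}\circ\cdots\circ\cB_{\fe_r}$. For $U=\emptyset$ all three operators are the identity.

\subsection{Main results}

Our first result determines the color algebras for which Todd's statement is true.

\begin{theorem}\label{thm:Todd}
Let $\cE$ be a color algebra. The kernel of $\zeta:\cS\to\Ci$ is spanned over $k$ by
\[
\bigl\{\overline{\cB_U\circ\cC_V(R_f)}:\ f\in\cE,\ U,V\text{ colored tuples, possibly empty}\bigr\}
\]
if and only if $\cE$ is non-degenerate. The same holds with $\cB^*$ in place of $\cB$.
\end{theorem}

The case $\cE=k=K$ gives Theorem~\ref{thm:old}. With $k=\Kb$, Example~\ref{ex:colors}(ii) gives all $\Kb$-linear relations among the values and hyperderivatives of the entire functions
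\[
\sum_{\deg a_1>\cdots>\deg a_r}\frac{z_1^{\deg a_1}\cdots z_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}}
\]
(summed degree by degree), for all weights and all points of $(\Kb^\times)^r$ at once. Since $\zeta$ is multiplicative for $*_\rS$, the theorem also describes all algebraic relations.

\begin{remark}\label{rem:sharp}
The theorem fails if $o(q^d)$ is replaced by $O(q^d)$. Consider the $\Kb$-algebra generated by the sequences $\theta^{q^{d+i}}$, $i\in\bbZ$. Each element is a polynomial in one generator, so no non-zero element is eventually zero. The algebra contains $f(d)=\theta-\theta^{q^d}-1$. As $(\theta-\theta^{q^d})\rS_d(1)=\rS_{d-1}(1)$, we have $\zeta(\en1f)=0$. This relation has weight $1$, whereas all of Todd's relations have weight at least $q$.
\end{remark}

The second result shows that the operators are already complete before summation over $d$, in every order.

\begin{theorem}\label{thm:orders}
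Let $\cE$ be non-degenerate and $m\ge0$. The relations of order $m$ are spanned by the $\tau^j\,\cB_U\circ\cC_V(R_f)$, where $0\le j\le m$ if $U\ne\emptyset$, and $0\le j<m$ if $U=\emptyset$. The same holds with $\cB^*$ in place of $\cB$.

If $\dim_k\cE=N$ is finite, then with $a=Nx/(1-x)$ and $b=Nx^q/(1-x^q)$,
\[
\sum_{w\ge0}(\dim_k\cZ_w)x^w=\frac1{1-a+b},\qquad
\sum_{w\ge1}(\dim_k\Rel^{(m)}_w)x^w=\frac{(a+m)\,b}{(1-a)(1-a+b)}.
\]
\end{theorem}

For Thakur's MZVs the last series is
\[
\frac{x^q(1-x)\bigl(x+m(1-x)\bigr)}{(1-2x)(1-2x+x^{q+1})},
\]
and $m=0,1$ give Hu's two formulas. For periods prime to $p$, the first series agrees with the dimension formula of \cite{IKLNP2}.

Both theorems are deduced from an explicit basis. Put $u(d)=\rS_d(1)$ and $\eta(d)=\rS_{<d}(q-1)$, of weights $1$ and $q-1$. Fix a $k$-basis $\cF$ of $\cE$ containing $1$, and consider the alphabet of formal monomials
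\[
\Lambda=\{fu^s\eta^j: f\in\cF,\ 0\le j<s\}\setminus\{u^s: q-1\mid s\}.
\]
For a word $\fw=\ell_1\cdots\ell_r$ in $\Lambda$, put
\[
I_\fw(d)=\sum_{d>d_1>\cdots>d_r\ge0}\ell_1(d_1)\cdots\ell_r(d_r)\qquad(0\le d\le\infty),
\]
with $I_\emptyset=1$. The weight of $\fw$ is the sum of the weights of its letters.

\begin{theorem}\label{thm:basis}
Let $\cE$ be non-degenerate. The numbers $\zeta(q-1)^mI_\fw(\infty)$, for $m\ge0$ and $\fw$ a word in $\Lambda$, are linearly independent over $\Kb$. Those with $m(q-1)+\wt(\fw)=w$ form a $k$-basis of $\cZ_w$.
\end{theorem}

In one variable, Thakur's basis remains a basis at every non-zero algebraic point. Let $Z(\fs;z)=\sum_d\rS_d(\fs)z^d$, and let $\partial^j$ be the $j$-th hyperderivative in $z$.

\begin{corollary}\label{cor:onevar}
The number $1$ and the numbers $\partial^jZ(\fs;\alpha)$, for $j\ge0$, $\alpha\in\Kb^\times$ and $\fs\in\bigcup_{w\ge1}\BTT_w$, are linearly independent over $\Kb$. Their span contains $\partial^jZ(\fs;\alpha)$ for every non-empty tuple $\fs$.
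\end{corollary}

We use neither Theorem~\ref{thm:old} nor the earlier basis theorems. From \cite{IKN,Hu} we take the uncolored transfer map and, for Corollary~\ref{cor:onevar} only, a triangular family of relations. The independence proof is a variant of Mahler's method. That method was applied to Carlitz logarithms by Denis \cite{Denis} (see also \cite{Estienne}), and to chains of functional equations by Loxton and van der Poorten \cite{LvdP}. The special role of $\zeta(q-1)$ also appears in \cite{Mishiba,Lai}.

Section~\ref{sec:transfer} passes from MZVs to Carlitz multiple polylogarithm values (CMPLVs). Section~\ref{sec:span} proves the spanning part of Theorem~\ref{thm:basis}, and Section~\ref{sec:indep} proves the independence. Section~\ref{sec:fixed} treats fixed relations and proves Theorem~\ref{thm:Todd}. Section~\ref{sec:all} proves Theorem~\ref{thm:orders} and Corollary~\ref{cor:onevar}.

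\section{From colored MZVs to colored CMPLVs}\label{sec:transfer}

\subsection{Colored Carlitz multiple polylogarithm values}

Let $l_d=\prod_{i=1}^d(\theta-\theta^{q^i})$ for $d\ge0$. Recall that $\rS_d(s)=l_d^{-s}$ for $1\le s\le q$ \cite{Thakur2009}; in particular $u(d)=1/l_d$. For all $s\ge1$, put $\Si_d(s)=l_d^{-s}$ if $d\ge0$ and $\Si_d(s)=0$ if $d<0$. Using $\Si_d(s)$ in place of $\rS_d(s)$, we obtain maps $\Si_d,\Si_{<d},\Li$ in place of $\rS_d,\rS_{<d},\zeta$, and relations of order $m$ for $\Si$.

Call a sequence $y$ in $\Ci$ \emph{negligible} if $\deg y(d)\le-q^d+o(q^d)$. The sequence $u$ is negligible, and so is the product of a negligible sequence with a tame or bounded one. Induction on the depth shows that, for $P\in\cS_{>0}$, the series $\Li(P)$ converges, and that $\Si_d(P)$ and $\Li(P)-\Si_{<d}(P)$ are negligible.

Let $\tl,\diamond,*$, without subscript, be the products defined by \eqref{eq:products} with the sum over $i$ omitted. They satisfy the three product formulas for $\Si$, and define operators $\cB_U,\cC_U$ for $\Si$ by \eqref{eq:operators}. The product $*$ is a quasi-shuffle product, hence commutative and associative \cite{Hoffman}. It follows that $\diamond$ is commutative and associative on $\cS_{>0}$, and that
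\begin{equation}\label{eq:dend}
(\fa\tl\fc)\tl\fd=\fa\tl(\fc*\fd),\qquad
(\fa\tl\fc)\diamond(\fb\tl\fd)=(\fa\diamond\fb)\tl(\fc*\fd)
\end{equation}
for $\fa,\fb\in\cS_{>0}$ and $\fc,\fd\in\cS$.

\subsection{The transfer}

\begin{theorem}[{Im--Kim--Ngo Dac \cite[\S3]{IKN}; Hu \cite[Theorem~2.5, Lemma~2.7]{Hu}}]\label{thm:T0}
The $K$-space on the uncolored tuples has a weight-preserving automorphism $T_0$ which fixes $\emptyset$ and $(1)$, satisfies $\rS_d=\Si_d\circ T_0$, and carries $\tl_\rS,\diamond_\rS,*_\rS$ to $\tl,\diamond,*$.
\end{theorem}

Applying $T_0$ to $(s)\diamond_\rS(t)$ gives
\begin{equation}\label{eq:T0}
T_0(s)\diamond T_0(t)=T_0(s+t)+\sum_i\Delta^i_{s,t}\,T_0(s+t-i)\tl T_0(i).
\end{equation}
Taking $t=1$, we see by induction that $T_0(s)-(s)$ involves only tuples with first entry less than $s$. Also $T_0(s)=(s)$ for $s\le q$, because $\Delta^i_{s-1,1}=0$ in that range.

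\begin{lemma}\label{lem:transfer}
There is a weight-preserving automorphism $T$ of $\cS$ which satisfies $\rS_d=\Si_d\circ T$, carries $\tl_\rS,\diamond_\rS,*_\rS$ to $\tl,\diamond,*$, and fixes every colored tuple with entries at most $q$.
\end{lemma}

\begin{proof}
Let $f\in\cE$ act on $\cS_{>0}$ by multiplying the first color. Define $T\emptyset=\emptyset$ and
\[
T(\en sf,\fa^-)=\bigl(fT_0(s)\bigr)\tl T\fa^-.
\]
Then $\rS_d=\Si_d\circ T$, and $T$ fixes the stated tuples. Up to terms with smaller first entry, $T(\en sf,\fa^-)$ equals $(\en sf,T\fa^-)$. So $T$ is bijective, by induction on the weight.

For the products we use induction on the total weight. With the notation of \eqref{eq:products}, and by \eqref{eq:dend},
\[
T(\fa\tl_\rS\fc)=fT_0(s)\tl(T\fa^-*T\fc)=T\fa\tl T\fc.
\]
Put $W=T\fa^-*T\fb^-$. By \eqref{eq:dend} and \eqref{eq:T0},
\begin{align*}
T(\fa\diamond_\rS\fb)&=fg\Bigl(T_0(s+t)\tl W+\sum_i\Delta^i_{s,t}T_0(s+t-i)\tl(T_0(i)*W)\Bigr)\\
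&=fg\bigl(T_0(s)\diamond T_0(t)\bigr)\tl W=T\fa\diamond T\fb.
\end{align*}
The assertion for $*_\rS$ follows from these two.
\end{proof}

Thus the colored MZVs converge and $\zeta=\Li\circ T$. Moreover, $T$ maps the relations of each order for $\rS$ onto those for $\Si$, fixes $R_f$, and carries $\cB_U,\cC_U$ to $\cB_{TU},\cC_{TU}$. We may therefore prove the $\cB$-parts of our theorems for $\Si$, and we work with $\Si$ from now on. The $\cB^*$-parts are handled in Lemma~\ref{lem:star}.

\section{A spanning set}\label{sec:span}

In this section $\cE$ is any color algebra, and sequences are restricted to $d\ge0$. The definition of $\eta$ and the fundamental relation give
\begin{equation}\label{eq:shift}
\sigma\eta=\eta+u^{q-1},\qquad\sigma(u\eta)=-u^q/D_1.
\end{equation}
Since $u(d+1)=u(d)/(\theta-\theta^{q^{d+1}})$, they imply
\begin{equation}\label{eq:eta}
\eta(d)=u(d)^{q-1}\,\frac{\theta^{q^{d+1}}-\theta^q}{D_1}.
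\end{equation}

Let $\cP=\cE[u,\eta]$ be the formal polynomial ring, graded by weight. Each of its elements defines a sequence. Put
\[
\cL=\bigoplus_{0\le j<s}\cE u^s\eta^j,\qquad
\cJ=\bigoplus_{1\le s\le j}\cE u^s\eta^j,\qquad \cG=k[\eta]\oplus\cJ,
\]
so that $u\cP=\cL\oplus\cJ$. By \eqref{eq:shift}, the shift is represented on $\cG$ by the weight-preserving map
\begin{equation}\label{eq:sigma}
\sigma:\cG\to\cP,\qquad fu^s\eta^j\mapsto(-D_1)^{-s}(\sigma f)\,u^{qs}(\eta+u^{q-1})^{j-s}.
\end{equation}
The map $\nabla=\sigma-1$ sends $\cG$ into $u\cP$.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item For each positive multiple $n$ of $q-1$, there is $G_n\in\cG\cap K[u,\eta]$ of weight $n$ such that $\nabla G_n\in\cL$ and $u^n$ has non-zero coefficient in $\nabla G_n$.
\item $u\cP=\Span_k\Lambda+\nabla\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial $g\in\cJ$ is congruent to $\sigma g$ modulo $\nabla\cJ$. All monomials of $\sigma g$ have the weight of $g$ and a larger exponent of $u$. So the process of replacing such $g$ by $\sigma g$ terminates, and $u\cP=\cL+\nabla\cJ$.

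Apply this process to $\nabla(\eta^m)=(\eta+u^{q-1})^m-\eta^m$, where $n=m(q-1)$. The result has the form $\nabla G_n\in\cL$. Every replacement introduces a positive power of $D_1^{-1}$. Hence the coefficient of $u^n$ lies in $1+D_1^{-1}\mathbb F_p[D_1^{-1}]$, and is not zero. This proves (i). The other monomials of $\nabla G_n$ belong to $\Lambda$, so $u^n\in\Span_k\Lambda+\nabla\cG$. This proves (ii).
\end{proof}

Let $\cH_w$ be the space of sequences $d\mapsto\Si_{<d}(P)$ with $P\in\cS_w$. We have $\cH_v\cH_w\subseteq\cH_{v+w}$ and $\eta\in\cH_{q-1}$. By induction on the length, $I_\fw\in\cH_{\wt(\fw)}$. Summing a binary relation $[P;Q]$ over all degrees less than $d$ gives
\begin{equation}\label{eq:telescope}
\Si_{<d}(P+Q)=-\Si_d(Q).
\end{equation}
For the relation $R_1$, this shows that $u\eta\in\cH_q$.

\begin{lemma}\label{lem:span}
Every element of $\cH_w$ is a finite sum $\sum_\fw g_\fw I_\fw$, where $g_\fw\in\cG$ has weight $w-\wt(\fw)$.
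\end{lemma}

\begin{proof}
Write $(\Sigma y)(d)=\sum_{0\le i<d}y(i)$. We have $\Si_{<d}(\en sf,\fa)=\sum_{0\le i<d}f(i)u(i)^s\Si_{<i}(\fa)$. By induction on the depth, it suffices to show that $\Sigma(cI_\fw)$ has the stated form for every homogeneous $c\in u\cP$.

We use induction on the length of $\fw$, and Lemma~\ref{lem:reduce}(ii). If $c\in\Lambda$, then $\Sigma(cI_\fw)=I_{c\fw}$. Suppose that $c=\nabla g$, with $g\in\cG$ homogeneous of positive weight. Then $g$ is divisible by $\eta$, so $g(0)=0$ and $\Sigma c=g$. This settles the case $\fw=\emptyset$. For $\fw=\ell\fw'$, summation by parts gives
\[
\Sigma(\nabla g\cdot I_\fw)=gI_\fw-\Sigma(\sigma g\cdot\ell\cdot I_{\fw'}).
\]
Since $\sigma g\cdot\ell\in u\cP$, the induction hypothesis applies to the last term.
\end{proof}

As $d\to\infty$, the elements of $\cJ$ tend to $0$ and $\eta$ tends to $\zeta(q-1)$. Hence the numbers of weight $w$ in Theorem~\ref{thm:basis} lie in $\cZ_w$ and span it.

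\section{Proof of Theorem~\ref{thm:basis}}\label{sec:indep}

From now on $\cE$ is non-degenerate unless stated otherwise. We cut each series at a large degree $t$. The initial parts have height $O(q^t)$, while the tails are Laurent series in $\theta^{-q^{t+1}}$ whose coefficients have height $o(q^t)$. In the limit these two kinds of elements become linearly disjoint. It then remains to prove that the tails are independent as Laurent series.

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:tame}
Let $f_1,\ldots,f_e\in\cE$ be linearly independent over $k$.
\begin{enumerate}
\item For $f\in\cE$, we have $|\deg f(d)|=o(q^d)$ as $d\to\infty$ with $f(d)\ne0$.
\item For each $a\ge0$ there are $i_1,\ldots,i_e\ge a$ such that the sequence $W_a(d)=\det(f_\mu(d+i_\lambda))_{\mu,\lambda}$, which belongs to $\cE$, satisfies $W_a(0)\neq0$.
\item If $c_1,\ldots,c_e\in\Ci$ and $\sum c_\mu f_\mu$ is negligible, then all $c_\mu$ are zero.
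\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f=\sum\beta_jg_j$ as in the definition of tameness, and let $L$ be generated over $K$ by the $\beta_j$. All conjugates of $f(d)$ have degree at most $o(q^d)$. The norm $N_{L/K}f(d)$ is a fixed polynomial in the $g_j(d)$, so it has height $o(q^d)$. This gives the lower bound for $\deg f(d)$.

(ii) By non-degeneracy, the restrictions of the $f_\mu$ to $\bbZ_{\ge a}$ are linearly independent.

(iii) By Cramer's rule, each $c_\mu W_0$ is negligible. By non-degeneracy $W_0(d)\ne0$ for infinitely many $d>0$. Now (i) forces $c_\mu=0$.
\end{proof}

\subsection{A limit field}

Suppose that there is a non-trivial relation
\begin{equation}\label{eq:suppose}
\sum_{m,\fw}c_{m,\fw}\,\zeta(q-1)^mI_\fw(\infty)=0,\qquad c_{m,\fw}\in\Kb.
\end{equation}
Choose distinct $f_1=1,f_2,\ldots,f_e\in\cF$ which include all colors occurring in it. In the rest of this section only these colors are used. Let $L/K$ be a finite extension containing the $c_{m,\fw}$ and the coefficients which express the $f_\mu$ through $K$-valued sequences of height $o(q^d)$.

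For each $\nu\ge0$, the product $W_0W_1\cdots W_\nu\in\cE$ is non-zero at $d=0$. By non-degeneracy we can choose $t_\nu\ge\nu$ with
\begin{equation}\label{eq:tnu}
(W_0W_1\cdots W_\nu)(t_\nu)\ne0.
\end{equation}
Fix a non-principal ultrafilter $\omega$ on $\bbZ_{\ge0}$. For a sequence $z=(z_\nu)$ in $\Ci$, put
\[
\delta(z)=\lim_\omega\frac{\deg z_\nu}{q^{t_\nu+1}}\in[-\infty,\infty].
\]
The sequences with $\delta<\infty$ form a ring, in which those with $\delta=-\infty$ form a maximal ideal. On the residue field, $\exp(\delta)$ is a non-archimedean absolute value. Let $\Omega$ be the completion of this field, and write $[z_\nu]\in\Omega$ for the class of $z$. Constant sequences embed $\Ci$ in $\Omega$.

Define subfields $\Ks\subset\Kd$ and a subring $\Ad$ of $\Omega$ by
\begin{align*}
\Ks&=\{[z_\nu]: z_\nu\in K,\ h(z_\nu)=o(q^{t_\nu})\},\\
\Kd&=\{[z_\nu]: z_\nu\in K,\ h(z_\nu)=O(q^{t_\nu})\},\\
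\Ad&=\{[z_\nu]: z_\nu\in A,\ h(z_\nu)=O(q^{t_\nu})\}.
\end{align*}
Then $\Kd$ is the fraction field of $\Ad$, and $\Ks$ is that of $\Ad\cap\Ks$. We have $\delta\ge0$ on $\Ad\setminus\{0\}$, and $\delta=0$ on $\Ks\setminus\{0\}$. Put
\[
X=[\theta^{q^{t_\nu+1}}]\in\Ad,\qquad F=L\Ks.
\]
The field $F$ is finite over $\Ks$, so it is trivially valued. Since $\delta(X)=1$, the element $X$ is transcendental over $F$, and the closure of $F(X)$ in $\Omega$ is $F((X^{-1}))=F\cdot\Ks((X^{-1}))$. Let $\overline M$ be the algebraic closure of $F(X)$ in an algebraic closure of $\Omega$.

For $i\ge0$ put $f_{\mu,i}=[f_\mu(t_\nu+i)]\in F$. By \eqref{eq:tnu} and Lemma~\ref{lem:tame}(i), $[W_a(t_\nu)]\ne0$ for every $a$. Therefore, for $c_1,\ldots,c_e\in F$,
\begin{equation}\label{eq:indepcolors}
\sum_\mu c_\mu f_{\mu,i}=0\ \text{ for all large }i\quad\Longrightarrow\quad c_1=\cdots=c_e=0.
\end{equation}

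\begin{lemma}\label{lem:disjoint}
The fields $\Kd$ and $\Ks((X^{-1}))$ are linearly disjoint over $\Ks(X)$. Elements of $F((X^{-1}))$ which are linearly independent over $\overline M$ are linearly independent over $L\Kd$.
\end{lemma}

\begin{proof}
Let $\phi_1,\ldots,\phi_n\in\Ks((X^{-1}))$ be linearly independent over $\Ks(X)$. Suppose that $\sum c_i\phi_i=0$ with $c_i\in\Ad$ not all zero. We may assume that $\delta(c_1)$ is the largest of the $\delta(c_i)$. Choose an integer $C>\delta(c_1)$.

Consider the $\Ks$-linear forms on $\Ks[X,X^{-1}]$ given by
\[
\lambda\mapsto\text{the coefficient of $X^{-j}$ in }\lambda\phi_i\qquad(1\le i\le n,\ 1\le j\le C).
\]
A linear relation among them, with coefficients $a_{ij}$, says that $X^{-1}$ has coefficient zero in $\lambda\sum a_{ij}X^{j-1}\phi_i$ for every $\lambda$. Then $\sum a_{ij}X^{j-1}\phi_i=0$, so all $a_{ij}$ vanish. Thus the forms are independent, and we can prescribe their values. Choose $\lambda$ such that
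\[
\lambda\phi_i=b_i+\epsilon_i,\qquad b_i\in\Ks[X],\qquad\delta(\epsilon_1)=-C,\qquad\delta(\epsilon_i)<-C\quad(i>1).
\]
Then $y=\sum c_ib_i=-\sum c_i\epsilon_i$ satisfies $-\infty<\delta(y)=\delta(c_1)-C<0$. Multiply $y$ by a common denominator in $\Ad\cap\Ks$ of the coefficients of the $b_i$. This gives a non-zero element of $\Ad$ with $\delta<0$, a contradiction. The first assertion follows.

In particular $\Kd$ and $\Ks((X^{-1}))$ are algebraically independent (free) over $\Ks(X)$. As $\overline M/\Ks(X)$ is algebraic, their composita with $\overline M$ are free over $\overline M$. Free extensions of an algebraically closed field are linearly disjoint \cite[Chapter~VIII, Theorem~4.12]{Lang}. The two composita contain $L\Kd$ and $F((X^{-1}))$ respectively, which proves the second assertion.
\end{proof}

\subsection{Two lemmas on Laurent series}

For $i\ge0$ put
\[
M_i=F(X^{q^i}),\qquad\widehat M_i=F((X^{-q^i})),\qquad
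\kappa_i=[l_{t_\nu}/l_{t_\nu+i}]=\prod_{0\le j<i}(\theta-X^{q^j})^{-1},
\]
and let $M_i'$ be the algebraic closure of $M_i$ in $\widehat M_i$. The extension $\widehat M_i/M_i$ is separable, since a $p$-basis of $F$ together with $X^{q^i}$ remains $p$-independent in $\widehat M_i$. Hence $M_i'/M_i$ is separable and $\widehat M_0/M_0'$ is regular.

If $a\in M_0'$, then $a^{q^i}\in M_i'$, and $a\in M_0(a^{q^i})$ by separability. So $M_0'=M_i'(X)$, and $1,X,\ldots,X^{q^i-1}$ is a basis of each of $M_0/M_i$, $M_0'/M_i'$ and $\widehat M_0/\widehat M_i$. It follows that
\begin{equation}\label{eq:fields}
\text{$M_0'$ and $\widehat M_i$ are linearly disjoint over $M_i'$},\qquad M_0\cap\widehat M_i=M_i.
\end{equation}
Note also that $\bigcap_i\widehat M_i=F$.

\begin{lemma}\label{lem:homog}
Let $n\ne0$ be an integer and $a\in\overline M$. If $a\kappa_i^{-n}$ is separable over $M_i$ for every $i\ge0$, then $a=0$.
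\end{lemma}

\begin{proof}
Suppose that $a\ne0$. Let $r=[M_0(a):M_0]$, and let $b\in M_0^\times$ be the norm of $a$. As $M_0/M_i$ is purely inseparable, $a\kappa_i^{-n}$ has the same minimal polynomial over $M_i$ and over $M_0$. Thus $b\kappa_i^{-nr}\in M_i$, and its order at every point of $\overline F$ is divisible by $q^i$. So the order of $b$ at $X=\theta^{1/q^j}$ is congruent to $-nrq^j$ modulo $q^i$ for all $i>j$, and hence equals $-nrq^j$. Then $b$ has infinitely many zeros or poles, which is impossible.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $n\ge1$. Consider the $F$-space of sequences $(\rho_i,\pi_i)_{i\ge0}$ with $\rho_i\in F(X)$, $\pi_i\in F[X]$, $\deg_X\pi_i<n/q$ and
\begin{equation}\label{eq:chain}
\rho_{i+1}(X^q)=(\theta-X)^n\bigl(\rho_i(X)+\pi_i(X)\bigr)\qquad(i\ge0).
\end{equation}
Modulo the sequences which are eventually zero, this space has dimension at most $1$, and it is zero unless $q-1\mid n$.
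\end{lemma}

\begin{proof}
The denominator of $\rho_{i+1}(X^q)$ divides that of $\rho_i$. So the degree of the denominator drops by a factor of at least $q$ at each step, and $\rho_i$ is a polynomial for all $i\ge i_0$, say. If $\rho_i=0$ for all $i>i_0$, then the sequence is eventually zero.

Suppose that $\rho_i\ne0$ for some $i>i_0$. Then $(\theta-X)^n$ divides $\rho_i(X^q)$, so $\deg_X\rho_i\ge n/q>\deg_X\pi_i$. Hence $\rho_{i+1}\ne0$ and $q\deg_X\rho_{i+1}=n+\deg_X\rho_i$, that is,
\[
(q-1)\deg_X\rho_i-n=q\bigl((q-1)\deg_X\rho_{i+1}-n\bigr).
\]
By iteration the left side is divisible by every power of $q$, so it is zero. Thus $q-1\mid n$, and from $i$ on all the $\rho_j$ have degree $n/(q-1)$. They have the same leading coefficient, as $(-1)^n=1$ in $F$. The eventual coefficient of $X^{n/(q-1)}$ in $\rho_j$ is therefore an injective linear form on the quotient space.
\end{proof}

\subsection{Independence of the tails}

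For a monomial $g=f_\mu u^s\eta^j$ of weight $n$, formula \eqref{eq:eta} gives
\begin{equation}\label{eq:gi}
g^{[i]}:=[l_{t_\nu}^n\,g(t_\nu+i)]=\kappa_i^n\,\pi_{g,i}(X^{q^i}),\qquad
\pi_{g,i}(X)=f_{\mu,i}\Bigl(\frac{X-\theta^q}{D_1}\Bigr)^j.
\end{equation}
We extend this notation $K$-linearly to homogeneous polynomials. If $g\in\cL$, then $\deg_X\pi_{g,i}<n/q$, because $j<s$ is equivalent to $qj<n$.

An \emph{index} is a pair $\iota=(m,\fw)$, with $m\ge0$ and $\fw=\ell_1\cdots\ell_r$ a word. It has length $r$ and weight $|\iota|=m(q-1)+\wt(\fw)$. Define the normalized tails
\[
Y_i(\iota)=\Bigl[l_{t_\nu}^{|\iota|}\,\zeta(q-1)^m\sum_{d_1>\cdots>d_r\ge t_\nu+i}\ell_1(d_1)\cdots\ell_r(d_r)\Bigr]\in\Omega,
\]
where the sum is $1$ if $r=0$. Separating the terms with $d_r=t_\nu+i$ gives
\begin{equation}\label{eq:rec}
Y_i(m,\fw\ell)=Y_{i+1}(m,\fw\ell)+\ell^{[i]}\,Y_{i+1}(m,\fw),\qquad Y_i(m,\emptyset)=Y_{i+1}(m,\emptyset).
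\end{equation}
Also $Y_i(m,\emptyset)\ne0$, since $\deg\zeta(q-1)=0$. We claim that
\begin{equation}\label{eq:Yfield}
Y_i(\iota)\in\kappa_i^{|\iota|}\widehat M_i.
\end{equation}
Indeed, for $j>i$, replace $\zeta(q-1)$ by $\eta(t_\nu+j)$ and restrict the sum to $d_1<t_\nu+j$. By \eqref{eq:gi} the result lies in $\kappa_i^{|\iota|}M_i$. The letters and $\zeta(q-1)-\eta$ are negligible, so the error has $\delta\le|\iota|-q^{j-1}$. Letting $j\to\infty$ proves \eqref{eq:Yfield}.

The next proof follows the usual minimal-relation argument for iterated integrals; compare \cite{DDMS}.

\begin{theorem}\label{thm:tails}
The elements $Y_0(\iota)$ are linearly independent over $\overline M$.
\end{theorem}

\begin{proof}
Since $\widehat M_0/M_0'$ is regular, it suffices to prove independence over $M_0'$. Suppose that it fails for a finite set of indices. Enlarge this set so that it is closed under deleting the last letter, and order it by non-decreasing length. Let $\iota_0$ be the first index such that $Y_0(\iota_0)$ lies in the $M_0'$-span of the earlier $Y_0(\iota)$.

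The system \eqref{eq:rec} is unitriangular over $M_0$. So for every $i$ there is a unique relation
\[
\sum_{\iota\le\iota_0}a_i(\iota)Y_i(\iota)=0,\qquad a_i(\iota)\in M_0',\quad a_i(\iota_0)=1.
\]
Put $a_i(\iota)=0$ for all other indices. Uniqueness and \eqref{eq:rec} give
\begin{equation}\label{eq:arec}
a_{i+1}(m,\fw)=a_i(m,\fw)+\sum_\ell a_i(m,\fw\ell)\,\ell^{[i]}.
\end{equation}
Uniqueness, \eqref{eq:fields} and \eqref{eq:Yfield} give
\begin{equation}\label{eq:afield}
a_i(\iota)\in\kappa_i^{|\iota_0|-|\iota|}M_i'.
\end{equation}

Let $\iota$ have the same length as $\iota_0$. By \eqref{eq:arec}, $a_i(\iota)$ does not depend on $i$. If $|\iota|\ne|\iota_0|$, it is zero by \eqref{eq:afield} and Lemma~\ref{lem:homog}. If $|\iota|=|\iota_0|$, it lies in $\bigcap_i\widehat M_i=F$. If $\iota_0$ had length $0$, the relation would therefore read $Y_0(\iota_0)=0$, which is false.

So $\iota_0=(m,\fw\ell_0)$ for some letter $\ell_0$. Put $n=\wt(\ell_0)$, $b_i=a_i(m,\fw)$ and $c_\ell=a_0(m,\fw\ell)$. We have shown that
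\begin{equation}\label{eq:b}
b_i\in\kappa_i^nM_i',\qquad b_{i+1}-b_i=\sum_{\wt(\ell)=n}c_\ell\,\ell^{[i]},\qquad c_\ell\in F,\quad c_{\ell_0}=1.
\end{equation}
Let $\gamma$ be an automorphism of $\overline M/M_0$. Then $\gamma b_i-b_i$ does not depend on $i$, and $(\gamma b_i-b_i)\kappa_i^{-n}$ is separable over $M_i$. By Lemma~\ref{lem:homog}, $\gamma b_i=b_i$. As $b_i$ is separable over $M_0$, we get $b_i\in M_0$. By \eqref{eq:fields}, $b_i=\kappa_i^n\rho_i(X^{q^i})$ with $\rho_i\in F(X)$. Now \eqref{eq:gi} and \eqref{eq:b} show that $\rho_i$ and $\pi_i=\sum_\ell c_\ell\pi_{\ell,i}$ satisfy \eqref{eq:chain}.

If $q-1\nmid n$, then $\pi_i=0$ for all large $i$, by Lemma~\ref{lem:chain}. Compare the coefficients of the powers of $(X-\theta^q)/D_1$ and apply \eqref{eq:indepcolors}. We find that all $c_\ell$ vanish, a contradiction.

If $q-1\mid n$, put $\varepsilon=\nabla G_n$ as in Lemma~\ref{lem:reduce}(i). Since $G_n^{[i+1]}-G_n^{[i]}=\varepsilon^{[i]}$, the sequence $(\pi_{G_n,i},\pi_{\varepsilon,i})$ is another solution of \eqref{eq:chain}. It is constant in $i$ and non-zero. By Lemma~\ref{lem:chain} there is $c\in F$ with $\pi_i=c\,\pi_{\varepsilon,i}$ for all large $i$. By \eqref{eq:indepcolors} again, each monomial $f_\mu u^s\eta^j$ has the same coefficient in $\sum c_\ell\ell$ and in $c\,\varepsilon$. The monomial $u^n$ occurs in $\varepsilon$ but is not a letter. Hence $c=0$ and all $c_\ell$ vanish, again a contradiction.
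\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Section~\ref{sec:span}, it remains to rule out \eqref{eq:suppose}. The heights of $u(d)$ and $\eta(d)$ are $O(q^d)$, and $h$ is subadditive for both sums and products. By induction on the length, an iterated sum truncated at $d$, with $K$-valued colors of height $o(q^d)$, has height $O(q^d)$. Expanding the colors, we obtain $[I_\fw(t_\nu)]\in L\Kd$.

Split each sum in \eqref{eq:suppose} at $t_\nu$ and pass to $\Omega$. This gives
\[
\sum_{m,\fw',\fw''}c_{m,\fw'\fw''}\,[l_{t_\nu}]^{-|(m,\fw')|}\,[I_{\fw''}(t_\nu)]\;Y_0(m,\fw')=0,
\]
a relation among the $Y_0(\iota)$ over $L\Kd$. Choose $\iota=(m,\fw)$ of maximal length with $c_{m,\fw}\ne0$. The coefficient of $Y_0(\iota)$ is then $c_{m,\fw}[l_{t_\nu}]^{-|\iota|}\ne0$. This contradicts Theorem~\ref{thm:tails} and Lemma~\ref{lem:disjoint}.
\end{proof}

\section{Fixed relations and the proof of Theorem~\ref{thm:Todd}}\label{sec:fixed}

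Let $\cT$ be the span of all $\cB_U\circ\cC_V(R_f)$, and $\cT^0$ the span of those with $U\ne\emptyset$. Both spaces are graded by weight, and $\cT^0$ consists of fixed relations. Put $\cR=\ker(\Li:\cS\to\Ci)$ and $\cR_w=\cR\cap\cS_w$.

\subsection{The operators $\cB$ and $\cB^*$}

The second identity below is a colored form of \cite[Lemma~3.2]{Hu}.

\begin{lemma}\label{lem:star}
The following statements hold for $\Si$, and also for $\rS$ with its own products.
\begin{enumerate}
\item For $U,W\in\cS_{>0}$, we have $\cC_U\circ\cC_W=\cC_{U*W}$ and $\cB_{W\tl U}=\cB_W\circ(\cB_U+\cC_U)$.
\item If $\fe$ has depth one, then $\cB_\fe(\cT)\subseteq\cT^0$.
\item The spaces $\cT$ and $\cT^0$ do not change if $\cB$ is replaced by $\cB^*$ in their definition.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer} it suffices to prove (i) for $\Si$. By \eqref{eq:dend},
\[
\cC_U\circ\cC_W[P;Q]=\bigl[P\tl(U*W)+P\diamond(U\tl W+W\tl U+U\diamond W);\ Q\tl(U*W)\bigr],
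\]
which is $\cC_{U*W}[P;Q]$. Next, $(\cB_U+\cC_U)[P;Q]$ has second component $Q\tl U$, and its two components add up to $U*(P+Q)$. Its image under $\cB_W$ therefore has first component
\[
W\tl(U*(P+Q))+W\diamond(Q\tl U)=(W\tl U)\tl(P+Q)+(W\tl U)\diamond Q.
\]
This proves (i).

For both $\rS$ and $\Si$ we have $\fe\tl U=(\fe,U)$. So for $U\ne\emptyset$ and any $V$, part (i) gives
\[
\cB_{(\fe,U)}\circ\cC_V=\cB_\fe\circ\cB_U\circ\cC_V+\cB_\fe\circ\cC_{U*V}.
\]
This proves (ii). By (ii), $\cB^*_U\circ\cC_V(R_f)\in\cT^0$ for $U\ne\emptyset$. Conversely, the same identity and induction on the depth express each $\cB_U\circ\cC_V$ with $U\neq\emptyset$ as a combination of operators $\cB^*_{U'}\circ\cC_{V'}$ with $U'\ne\emptyset$. This proves (iii).
\end{proof}

\subsection{Generation of the relations}

\begin{lemma}\label{lem:tofixed}
Let $P\in\cR$ involve only weights at most $w$. There is $R\in\cT$, involving only weights at most $w$, such that $P-\overline R$ is a fixed relation.
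\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, $\Si_{<d}(P)=\sum_\fw g_\fw(d)I_\fw(d)$ for $d\ge0$, with $g_\fw\in\cG$ and all terms of weight at most $w$. Let $d\to\infty$. Theorem~\ref{thm:basis} shows that each $g_\fw$ has zero component in $k[\eta]$, so $g_\fw\in\cJ$.

For $1\le s\le j$ we have
\[
fu^s\eta^jI_\fw=fu\eta\cdot(u\eta)^{s-1}\eta^{j-s}I_\fw.
\]
Recall that $u\eta\in\cH_q$, $\eta\in\cH_{q-1}$ and $I_\fw\in\cH_{\wt(\fw)}$. Thus $\Si_{<d}(P)$ is a sum of terms $f(d)u(d)\eta(d)\Si_{<d}(V)$, with $V$ a colored tuple of weight at most $w-q$. On the other hand, by \eqref{eq:telescope},
\[
\Si_{<d}\bigl(\overline{\cC_V(R_f)}\bigr)=-D_1f(d)u(d)\eta(d)\Si_{<d}(V).
\]
So some combination $R$ of these $\cC_V(R_f)$ satisfies $\Si_{<d}(P-\overline R)=0$ for all $d\ge0$. Taking $d=0$ gives $P-\overline R\in\cS_{>0}$. Taking differences in $d$ shows that it is a fixed relation.
\end{proof}

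\begin{lemma}\label{lem:leading}
Let $f_1,\ldots,f_e\in\cE$ be linearly independent, and let
\[
P=\sum_\mu(\en s{f_\mu},P_\mu)+(\text{terms with first entry}>s),\qquad P_\mu\in\cS,
\]
be a fixed relation. Then $P_\mu\in\cR$ for every $\mu$.
\end{lemma}

\begin{proof}
Dividing $\Si_d(P)=0$ by $u(d)^s$ shows that $\sum_\mu f_\mu(d)\Si_{<d}(P_\mu)$ is negligible. Hence so is $\sum_\mu\Li(P_\mu)f_\mu$. Apply Lemma~\ref{lem:tame}(iii).
\end{proof}

In the other direction, for a binary relation $R$ the definition of $\cB$ gives
\begin{equation}\label{eq:Bleading}
\cB_{(\en sf)}(R)=(\en sf,\overline R)+(\text{terms with first entry}>s).
\end{equation}

\begin{theorem}\label{thm:generation}
The space of fixed relations is $\cT^0$, and $\cR=\{\overline R:R\in\cT\}$.
\end{theorem}

\begin{proof}
We prove both assertions for elements involving only weights at most $w$, by induction on $w$. The case $w=0$ is trivial.

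Let $P\ne0$ be such a fixed relation, and let $s$ be the smallest first entry occurring in it. Write $P$ as in Lemma~\ref{lem:leading}. The $P_\mu$ lie in $\cR$ and involve only weights at most $w-s$. By induction $P_\mu=\overline{R^{(\mu)}}$ with $R^{(\mu)}\in\cT$. As $\cT$ is graded, we may assume the same bound on the weights in $R^{(\mu)}$.

Subtract $\sum_\mu\cB_{(\en s{f_\mu})}(R^{(\mu)})$ from $P$. This sum lies in $\cT^0$ by Lemma~\ref{lem:star}(ii). By \eqref{eq:Bleading}, the difference is a fixed relation with weights at most $w$ and first entries greater than $s$. After at most $w$ such steps we reach $0$, so $P\in\cT^0$. The second assertion for weights at most $w$ now follows from Lemma~\ref{lem:tofixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Todd}]
If $\cE$ is non-degenerate, combine Theorem~\ref{thm:generation} with Lemmas~\ref{lem:transfer} and~\ref{lem:star}(iii). If it is degenerate, then after a shift we find $f\in\cE$ with $f(0)\ne0$ and $f(d)=0$ for $d>0$. Then $(\en1f)-f(0)\emptyset$ is a non-zero element of $\ker\zeta$ involving only the weights $0$ and $1$. It is not in the span of Todd's relations, which are homogeneous of weight at least $q$.
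\end{proof}

\section{Relations of all orders}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Lemmas~\ref{lem:transfer} and~\ref{lem:star}(iii), it suffices to treat $\Si$ and $\cB$. For $m=0$, the spanning statement is part of Theorem~\ref{thm:generation}.

Let $R$ be a relation of order $m\ge1$. Choose $R'\in\cT$ with $\overline{R'}=\overline R$. The polynomial $R-R'$ vanishes at $\tau=1$, so $R-R'=(\tau-1)R''$, where $R''$ has degree at most $m-1$ in $\tau$. The sequence $R''(d)$ satisfies $R''(d+1)=R''(d)$ and vanishes for $d\le-m$. Hence $R''$ is a relation of order $m-1$, and the spanning statement follows by induction. The same argument gives an exact sequence
\[
0\longrightarrow\Rel_w^{(m-1)}\xrightarrow{\ \tau-1\ }\Rel_w^{(m)}\longrightarrow\cR_w\longrightarrow0.
\]

Now let $\dim_k\cE=N$. Filter $\Rel_w^{(0)}$ by the smallest first entry. By Lemma~\ref{lem:leading}, \eqref{eq:Bleading} and Theorem~\ref{thm:generation}, the $s$-th graded piece is $\cE\otimes\cR_{w-s}$. Therefore
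\begin{equation}\label{eq:count}
\sum_w(\dim_k\Rel_w^{(m)})x^w=(a+m)\sum_w(\dim_k\cR_w)x^w.
\end{equation}
The alphabet $\Lambda$ has generating function
\[
\lambda(x)=N\sum_{0\le j<s}x^{s+j(q-1)}-\frac{x^{q-1}}{1-x^{q-1}}=\frac{a-b-x^{q-1}}{1-x^{q-1}}.
\]
By Theorem~\ref{thm:basis},
\[
\sum_w(\dim_k\cZ_w)x^w=\frac1{(1-x^{q-1})(1-\lambda(x))}=\frac1{1-a+b}.
\]
Since $\sum_w(\dim_k\cS_w)x^w=1/(1-a)$, we get
\[
\sum_w(\dim_k\cR_w)x^w=\frac1{1-a}-\frac1{1-a+b}=\frac b{(1-a)(1-a+b)}.
\]
Substituting this in \eqref{eq:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onevar}]
Take $k=\Kb$, and let $\cE$ have the basis $\cF=\{\binom dj\alpha^d:j\ge0,\ \alpha\in\Kb^\times\}$. Restrict $\alpha$ to a finite set containing $1$, and $j$ to $0\le j\le j_0$. This gives a finite subset $\cF_0$, of size $e$ say, whose span is stable under $\sigma^{\pm1}$. For $w\ge1$, let $\mathcal V_w$ be the span of the sums $\sum_df(d)\Si_d(\fs)$ with $f\in\cF_0$ and $\fs\in\cI_w$. By Theorem~\ref{thm:T0}, it is also the span of the corresponding numbers $\alpha^j\partial^jZ(\fs;\alpha)=\sum_d\binom dj\alpha^d\rS_d(\fs)$.

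We use the following relations of Im--Kim--Ngo Dac \cite{IKN}; see also \cite[\S3.1]{Hu}. Order $\cI_w$ first by depth and then lexicographically. For each $\fs\in\cI_w\setminus\BTT_w$ there is an uncolored binary relation $[\fs+P;Q]$ for $\Si$ in which all tuples of $P$ and $Q$ are larger than $\fs$. Multiply these relations by $f(d)$ and sum over $d$. By descending induction, $\mathcal V_w$ is spanned by the $e\cdot\#\BTT_w$ sums with $\fs\in\BTT_w$. For these tuples $\Si_d(\fs)=\rS_d(\fs)$.

On the other hand, $\mathcal V_w$ contains two families of basis elements of weight $w$ from Theorem~\ref{thm:basis}. The first consists of those in which all colors are $1$. The second consists of the $I_{\ell\fw}(\infty)$ in which $\ell$ has color in $\cF_0\setminus\{1\}$ and all colors of $\fw$ are $1$. Take $a,b$ as in Theorem~\ref{thm:orders} with $N=1$. In positive weights, the two families together have generating function
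\begin{align*}
\frac{a-b}{1-a+b}+(e-1)\,\frac{a-b}{1-x^{q-1}}\cdot\frac{1-x^{q-1}}{1-a+b}
&=e\,\frac{x+\cdots+x^{q-1}}{1-x-\cdots-x^q}\\
&=e\sum_{w\ge1}(\#\BTT_w)x^w.
\end{align*}
So both they and the spanning set above are bases of $\mathcal V_w$. By Theorem~\ref{thm:basis}, the sum $\Kb+\sum_{w\ge1}\mathcal V_w$ is direct. Every finite subset of $\cF$ lies in some $\cF_0$, so the corollary follows.
\end{proof}

\end{document}
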